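\documentclass{amsart}
\usepackage{amssymb,tikz,tikz-cd}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\F}{\mathbb{F}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bI}{\mathbb{I}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\HFh}{\widehat{\mathit{HF}}}
\newcommand{\CFAh}{\widehat{\mathit{CFA}}}
\newcommand{\CFDh}{\widehat{\mathit{CFD}}}
\newcommand{\CFAAh}{\widehat{\mathit{CFAA}}}
\newcommand{\CFDDh}{\widehat{\mathit{CFDD}}}
\DeclareMathOperator{\Mor}{Mor}
\DeclareMathOperator{\Hom}{Hom}

\title{Immersed Curves and Composition by Counting Angles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Cohen and Guth showed that composition of morphisms between the bordered Floer invariants of 3-manifolds with torus boundary agrees with composition in the Fukaya category of the punctured torus. We give an elementary proof. We draw the immersed curves in a flat model of the torus, with one direction for each curve. The Gauss--Bonnet formula then leaves only bigons and triangles, and these are exactly the terms in the differential and the composition of type-$D$ morphisms. The comparison is an isomorphism at the chain level, and it needs no generation theorem or Yoneda embedding.
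\end{abstract}

\maketitle

\section{Introduction}

The Heegaard Floer homology $\HFh(Y)$ of a closed 3-manifold \cite{OS} can be computed by cutting $Y$ along a surface and using the bordered theory of Lipshitz--Ozsv\'ath--Thurston \cite{LOT18}. When the surface is a torus, each piece $M$ has two equivalent invariants over the torus algebra $\cA$: an $A_\infty$-module $\CFAh(M)$ and a type-$D$ structure $\CFDh(M)$. For two manifolds with identified boundaries, the complex
\[
\Mor_\cA(M,N):=\Mor_\cA(\CFAh(M),\CFAh(N))
\]
has homology $\HFh(-M\cup N)$ \cite{LOT11}. Composition of these morphisms computes the map of a pair-of-pants cobordism \cite{Cohen}.

Hanselman--Rasmussen--Watson \cite{HRW} encode the same invariants as an immersed multicurve with local system in the punctured boundary of $M$, and they recover $\HFh$ by counting bigons between two such curves. Polygons with more sides give the products $m_d$ of the Fukaya category. The main theorem of Cohen--Guth \cite{CG} matches these with the algebraic products.

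\begin{theorem}[Cohen--Guth]\label{thm:main}
Let $M_0,\dots,M_k$ be 3-manifolds with torus boundary, and let $\phi_r:\partial M_r\to\partial M_{r-1}$ be orientation preserving diffeomorphisms. Parametrize one boundary and use the $\phi_r$ to parametrize the others. Let $\theta_r$ be the image of the immersed curve invariant of $M_r$ under $\phi_1\circ\dots\circ\phi_r$. Then there are homotopy equivalences
\[
\Mor_\cA(M_r,M_{r'})\simeq\hom(\theta_r,\theta_{r'})\qquad(r<r')
\]
for which the square
\[
\begin{tikzcd}
\Mor_\cA(M_0,M_1)\otimes\dots\otimes\Mor_\cA(M_{k-1},M_k)\ar[r,"\circ_k"]\ar[d,"\simeq"'] & \Mor_\cA(M_0,M_k)\ar[d,"\simeq"]\\
\hom(\theta_0,\theta_1)\otimes\dots\otimes\hom(\theta_{k-1},\theta_k)\ar[r,"m_k"] & \hom(\theta_0,\theta_k)
\end{tikzcd}
\]
commutes up to homotopy, as does the square for every subsequence of $M_0,\dots,M_k$. Moreover, these equivalences are induced by an $A_\infty$ quasi-isomorphism.
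\end{theorem}

\begin{remark}
Modules form a dg category, so $\circ_1$ is the differential, $\circ_2$ is composition, and $\circ_d=0$ for $d\geq3$. The curves are defined up to regular homotopy, and for general representatives $m_d$ is not a chain map when $d\ge 3$. The squares with $d\geq 3$ therefore refer to suitable representatives, which we construct. The last sentence of the theorem is the form of the statement that holds for all admissible representatives; see Remark~\ref{rem:other}.
\end{remark}

The proof in \cite{CG} first identifies $\CFAh(M)$ with the module obtained by pairing the curve with two wrapped arcs. It then invokes Auroux's results \cite{Auroux} that these arcs generate the partially wrapped Fukaya category, that their endomorphism algebra is $\cA$, and that the resulting Yoneda functor is cohomologically full and faithful. We replace all of these steps with the following direct computation.

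\begin{theorem}\label{thm:strict}
Let $\theta_0,\dots,\theta_k$ be reduced multicurves with local systems in the punctured torus, with type-$D$ structures $D_0,\dots,D_k$. After a regular homotopy, the curves are admissible, $m_d=0$ for all $d\geq3$, and there are isomorphisms
\[
\hom(\theta_r,\theta_{r'})\cong\Mor^\cA(D_r,D_{r'})\qquad(r<r')
\]
which take $m_1$ to the differential and $m_2$ to composition.
\end{theorem}

We draw $\theta_r$ as a union of parallel straight strands, joined far away by U-turns, which we call caps. Crossings of strands are the basic morphisms, and caps are the terms of the type-$D$ structure maps. The boundary of a polygon with $d$ inputs and $c$ caps turns through the angle $(d+c)\pi$, so $d+c=2$. The case $(d,c)=(2,0)$ is composition, and the case $(1,1)$ is the differential.

To deduce Theorem~\ref{thm:main} we quote two published results: the dictionary between curves and type-$D$ structures, and the equivalence between type-$D$ and type-$A$ invariants. They are stated as Theorems~\ref{thm:HRW} and~\ref{thm:LOT}. Neither statement involves intersections between curves.

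The idea of positioning \emph{two} curves so that their Floer complex equals an algebraic pairing is well known. It appears in \cite[Theorem 2.2]{HRW}, in Kotelskiy's work \cite[Theorem 7.1]{Kot}, and as the pairing position of Kotelskiy--Watson--Zibrowius \cite[\S5.4]{KWZ}. These are the closest precedents for our argument. What we add is a position that works for any number of curves at once, in which one angle count finds all the polygons. Strands with ordered slopes are modeled on the wrapped arcs of \cite{Auroux}. The view of a curve as a twisted complex of arcs, and the use of flat metrics and gradings, come from \cite{Abouzaid,HKK}. For related results on more general surfaces, see \cite{OPS} on morphisms over gentle algebras and \cite{Mamaev} on the comparison of topological and geometric Fukaya categories.

\subsection*{Notation}
We work over $\F=\mathbb{Z}/2$ and ignore gradings. Morphisms are multiplied from left to right, so $fg$ means $f$ followed by $g$.

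\section{Background}

\subsection{Bordered invariants and their curves}
The algebra $\cA$ has basis $\iota_0$, $\iota_1$, $\rho_1$, $\rho_2$, $\rho_3$, $\rho_{12}$, $\rho_{23}$, $\rho_{123}$. It is convenient to write
\[
a_{ij}=\rho_{i+1}\cdots\rho_j\quad(0\le i<j\le3),\qquad a_{00}=a_{22}=\iota_0,\qquad a_{11}=a_{33}=\iota_1 .
\]
Two basis elements have nonzero product exactly when they can be written as $a_{ij}$ and $a_{jl}$ with $i\le j\le l$, and the product is then $a_{il}$.

A morphism of type-$D$ structures $(D,\delta)\to(D',\delta')$ is a map $f:D\to\cA\otimes D'$ which is linear over the idempotents. The product of $x\mapsto a\otimes y$ and $y\mapsto b\otimes w$ is $x\mapsto ab\otimes w$. The differential on the space $\Mor^\cA(D,D')$ of morphisms is
\[
\partial f=\delta f+f\delta'.
\]

Cutting a parametrized punctured torus along its two parametrizing arcs gives a square, with the basepoint $z$ in one corner and the chords $\rho_1,\rho_2,\rho_3$ in the others. We send $z$ to infinity and draw the square as the half-plane $H=\{(s,t)\in\R^2:t\ge0\}$. Its four sides become the intervals
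\[
I_j=[j-\tfrac14,j+\tfrac14]\times\{0\},\qquad j=0,1,2,3,
\]
and $\rho_j$ is the gap between $I_{j-1}$ and $I_j$. The punctured torus $\Sigma$ is recovered by gluing $I_0$ to $I_2$ and $I_1$ to $I_3$ by half-turns of the plane. We call the two glued intervals the \emph{seams}; they correspond to $\iota_0$ and $\iota_1$. Since the gluings are half-turns, the interior of $\Sigma$ is flat, and directions in it are well defined modulo $\pi$.

A closed immersed multicurve $\theta$ in $\Sigma$ is \emph{reduced} if it is transverse to the seams and they cut it into embedded arcs of $H$, each joining two different intervals. Orient each arc from $I_i$ to $I_j$ with $i<j$, so that $z$ is on its left, and label it $a_{ij}$. A local system $E$ on $\theta$ then determines a type-$D$ structure
\[
D(\theta)=\bigoplus_x E_x .
\]
Here $x$ runs over the points where $\theta$ meets a seam, and $E_x$ lies in the idempotent $\iota(x)$ of that seam. An arc from $x$ to $y$ labeled $a$ contributes $a\otimes P$ to $\delta$, where $P:E_x\to E_y$ is parallel transport along the arc.

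\begin{theorem}[{\cite[Theorems 1.1, 1.4 and 1.5]{HRW}}]\label{thm:HRW}
The immersed curve invariant $\theta_M$ of a 3-manifold $M$ with torus boundary is independent of the parametrization of $\partial M$, up to regular homotopy and isomorphism of local systems. For each parametrization it has a reduced representative, and $D(\theta_M)\simeq\CFDh(M)$.
\end{theorem}

\begin{theorem}[{\cite[Corollary 1.1, Theorem 4 and \S9]{LOT15}}]\label{thm:LOT}
The bimodule $\CFAAh(\bI)$ satisfies $\CFAAh(\bI)\boxtimes\CFDh(M)\simeq\CFAh(M)$. It is invertible, with inverse $\CFDDh(\bI)$, so tensoring with it induces homotopy equivalences of morphism complexes.
\end{theorem}

Using the bar resolution, we take for $\CFAAh(\bI)$ a model with no higher actions. Then $F=\CFAAh(\bI)\boxtimes-$ is a dg functor from type-$D$ structures to $A_\infty$-modules, defined without any boundedness assumption.

\subsection{The Fukaya category of the punctured torus}\label{sec:fuk}
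Our curves are compact, so wrapping plays no role, and the Fukaya category has its usual combinatorial description. For transverse curves $\theta_r$ with local systems $E^r$, put
\[
\hom(\theta_r,\theta_{r'})=\bigoplus_{p\in\theta_r\cap\theta_{r'}}\Hom(E^r_p,E^{r'}_p)\qquad(r<r').
\]
A \emph{polygon} with $d\geq1$ inputs is an orientation preserving immersion in $\Sigma$ of a disk with $d+1$ convex corners, up to reparametrization. Its sides, in clockwise order, must run along $\theta_{r_0},\dots,\theta_{r_d}$ for some $r_0<\dots<r_d$. The corner between $\theta_{r_d}$ and $\theta_{r_0}$ is the \emph{output}, and the others are the \emph{inputs}. The map $m_d$ is a sum over polygons. To find the contribution of one polygon, travel clockwise around it from the output, applying parallel transport along each side and the given homomorphism at each input. Reversing the orientation of $\Sigma$, or reading polygons counterclockwise, would give the opposite category.

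The curves are \emph{admissible} if they are transverse, no three of them have a common point, no two of them cobound an immersed annulus, and these sums are finite. As in \cite{CG}, we regard it as part of the construction of the Fukaya category that any admissible representatives may be used: changing them changes the operations $m_d$ by an $A_\infty$ quasi-isomorphism. See \cite[\S4]{Abouzaid} and \cite[\S4]{AB} for the standard argument. This fact is used below only in Remark~\ref{rem:other}.

\section{Composition of Immersed Curves}

\subsection{Fan position}
Fix angles $0<\omega_0<\dots<\omega_k<\pi$, measured from the positive $s$-axis. Let $B_j\subset\R^2$ be the disk of radius $1/5$ about the midpoint $(j,0)$ of $I_j$. Choose $0<\varepsilon<1/5$ so small that any two lines at distinct angles $\omega_r,\omega_{r'}$ which cross the axis within $\varepsilon$ of $(j,0)$ meet inside $B_j$. Choose $R\ge1$ so large that the half-strips
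\[
S_r=\{(s,t):t\ge R,\ |s-t\cot\omega_r|\le4\}
\]
are pairwise disjoint.

\begin{definition}
Reduced multicurves $\theta_0,\dots,\theta_k$ are in \emph{fan position} if the following hold.
\begin{enumerate}
\item Each point $x$ where $\theta_r$ meets a seam is within $\varepsilon$ of the midpoint. The curve runs straight through $x$ at angle $\omega_r$ until it reaches height $R$ on either side. We call this segment the \emph{strand} $x$. In $H$ it appears as two \emph{legs}, one starting on each copy of the seam.
\item Each arc of $\theta_r$ in $H$ consists of two legs and a \emph{cap}: a convex arc in $S_r$ which joins their tops and turns through the angle $\pi$. The cap inherits the orientation and label of the arc.
\item The points $x$ are distinct, and no three strands have a common point.
\end{enumerate}
\end{definition}

To reach fan position, slide the points $x$ along the seams to generic positions near the midpoints, and isotope each arc in $H$ separately. This is a regular homotopy, and it does not change $D_r=D(\theta_r)$. From now on we assume the curves are in fan position. Different curves then meet only along strands.

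The universal cover $\widetilde\Sigma$ is a union of copies of $H$, which we call \emph{tiles}, glued in the pattern of a tree. A lifted strand lies in two adjacent tiles, and so determines an edge of the tree. A lifted component of a reduced curve never backtracks in the tree, so it meets each tile in at most one arc.

\begin{lemma}\label{lem:cross}
Let $x$ and $y$ be lifted strands of $\theta_r$ and $\theta_{r'}$, with $r<r'$. Suppose they have legs in a common tile, starting on $I_i$ and $I_j$ respectively. Then they meet once if $i\le j$, and not at all if $i>j$. If $i=j$ they meet in $B_j$.
\end{lemma}

\begin{proof}
If $i=j$, both strands run straight through the same seam, and they meet in $B_j$ by the choice of $\varepsilon$. If $i\neq j$, they share only this tile. Lines through $(s,0)$ and $(s',0)$ at angles $\omega_r$ and $\omega_{r'}$ meet at height $(s'-s)/(\cot\omega_r-\cot\omega_{r'})$. This is less than $R$, and it is positive exactly when $s<s'$.
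\end{proof}

Label the crossing in Lemma~\ref{lem:cross} by $a_{ij}$. The points of $\theta_r\cap\theta_{r'}$ are then in bijection with the triples $(x,a,y)$, where $x$ is a strand of $\theta_r$, $y$ is a strand of $\theta_{r'}$, and $a$ is a basis element of $\iota(x)\cA\,\iota(y)$. Trivializing the local systems along each strand by parallel transport, we obtain an isomorphism of vector spaces
\begin{equation}\label{eq:iso}
\hom(\theta_r,\theta_{r'})\cong\bigoplus_{(x,a,y)}a\otimes\Hom(E^r_x,E^{r'}_y)=\Mor^\cA(D_r,D_{r'}).
\end{equation}

\subsection{Counting polygons}
A \emph{link} from a strand $x$ to a strand $y$ is either a crossing $(x,a,y)$ as above, or a cap oriented from $x$ to $y$. Every link has a label in $\cA$. Crossings index the summands of \eqref{eq:iso}, and caps index the terms of the structure maps $\delta$.

\begin{lemma}\label{lem:two}
Read clockwise, the boundary of a polygon traverses each of its caps in the direction of the cap's orientation. If there are $d$ inputs and $c$ caps on the boundary, then $d+c=2$.
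\end{lemma}

\begin{proof}
Lift the polygon to $\widetilde\Sigma$, and consider a cap on its $\theta_r$ side. The open ray going up from the top of the cap at angle $\omega_r$ stays in $S_r$, so it misses the other sides. It also misses the $\theta_r$ side, which meets this tile only within the arc containing the cap. The polygon is compact and immersed, so the set of points of the ray that it covers is both closed and open. It cannot cover the whole ray, so it covers none of it. Hence the polygon lies below the cap. The clockwise boundary therefore runs over the cap from left to right, which is the cap's orientation, and turns right through the angle $\pi$.

At each corner the boundary turns right through an angle in $(0,\pi)$, and this angle is determined by the two directions modulo $\pi$. It is $\pi-(\omega_{r_n}-\omega_{r_{n-1}})$ at the $n$th input and $\omega_{r_d}-\omega_{r_0}$ at the output. These angles sum to $d\pi$. The rest of the boundary is straight and the disk is flat, so the Gauss--Bonnet formula gives $d\pi+c\pi=2\pi$.
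\end{proof}

Starting from its output, the boundary of a polygon thus runs along a strand $x$, through a link to a strand $y$, through a second link to a strand $w$, and back to the output. See Figure~\ref{fig:polygons}.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[>=stealth]
\foreach \o in {0,5.8}{
  \draw[gray] (\o-0.6,0)--(\o+3.6,0);
  \foreach \j in {0,1,2,3}{
    \draw[very thick] (\o+\j-0.25,0)--(\o+\j+0.25,0);
    \node[below] at (\o+\j,0) {$I_{\j}$};}}
\fill[gray!25] (1,1.111)--(1,2.222)--(1.5,1.667)--cycle;
\draw[red] (0,0)--(2.52,2.8) node[above] {$x$};
\draw[blue] (1,0)--(1,2.8) node[above] {$y$};
\draw[teal] (3,0)--(0.48,2.8) node[above] {$w$};
\node[left] at (1,1.2) {$\rho_1$};
\node[left] at (1,2.1) {$\rho_{23}$};
\node[right] at (1.6,1.667) {$\rho_{123}$};
\begin{scope}[xshift=5.8cm]
\fill[gray!25] (1,0.667)--(1,2.3) arc(180:0:1 and 0.6)--(3,2)--cycle;
\draw[red] (0,0)--(3.6,2.4) node[right] {$x$};
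\draw[blue] (1,0)--(1,2.3) arc(180:0:1 and 0.6)--(3,0);
\draw[blue,->] (1.99,2.9)--(2.05,2.9);
\node[blue,left] at (1,1.8) {$y$};
\node[blue,right] at (3,0.8) {$w$};
\node[left] at (1,0.85) {$\rho_1$};
\node[above] at (2,2.9) {$\rho_{23}$};
\node[right] at (3,1.8) {$\rho_{123}$};
\end{scope}
\end{tikzpicture}
\caption{The product $\rho_1\rho_{23}=\rho_{123}$ as a term of $m_2$ (left) and of $m_1$ (right).}
\label{fig:polygons}
\end{figure}

\begin{proposition}\label{prop:polygons}
Sending a polygon to its two links is a bijection onto the set of pairs of links $x\xrightarrow{a}y\xrightarrow{b}w$ with $ab\ne0$. The output of the polygon is $(x,ab,w)$.
\end{proposition}

\begin{proof}
Lift a polygon to $\widetilde\Sigma$. Any two of its three lifted strands share a tile, since they cross or are joined by a cap. Three pairwise intersecting edges of a tree have a common vertex, so one tile contains legs of $x$, $y$ and $w$. Say they start on $I_i$, $I_j$ and $I_l$. By Lemma~\ref{lem:cross} and the orientation of caps, $i\le j\le l$, the two links have labels $a_{ij}$ and $a_{jl}$, and the output has label $a_{il}=a_{ij}a_{jl}$.

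Conversely, take links with labels $a=a_{ij}$ and $b=a_{jl}$. They are not both caps, since only one cap is attached to the leg of $y$ on $I_j$. Lift the legs of $x,y,w$ on $I_i,I_j,I_l$ to one tile, and draw that tile in the plane together with the disks $B_0,\dots,B_3$. By Lemma~\ref{lem:cross}, $x$ crosses $w$. The three strands, together with the cap if there is one, bound a convex region $Q$ of the plane, as in Figure~\ref{fig:polygons}.

We check that $Q$ lies in the interior of $\widetilde\Sigma$. If $i=j=l$, its three corners lie in $B_j$, and so does $Q$. Otherwise at most one corner is below the axis, namely the crossing of two strands through $I_j$. The part of $Q$ on or below the axis is then empty, or is a triangle with vertices in $B_j$.

The clockwise order of the strands around $Q$ is $x,y,w$. If there is a cap, this holds because $Q$ lies below it. If $Q$ is a triangle, the opposite order would make the exterior angles sum to $\pi$, by the computation in Lemma~\ref{lem:two}. So $Q$ is a polygon with the given links.

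Finally, the two links determine the three lifted strands up to a deck transformation. Any polygon with these links therefore has a lift with boundary $\partial Q$. This is a simple closed curve in a plane, the interior of $\widetilde\Sigma$. The polygon has degree one over the inside of this curve and zero outside, so it equals $Q$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:strict}]
Put the curves in fan position and use the isomorphisms \eqref{eq:iso}. Lemma~\ref{lem:two} gives $m_d=0$ for $d\geq3$. By Proposition~\ref{prop:polygons}, each remaining polygon multiplies the labels of its two links. It also composes the linear maps attached to them, because parallel transport is the identity along strands, and along a cap it is the corresponding coefficient of $\delta$. Pairs of crossings give
\[
m_2(f,g)=fg,
\]
and pairs consisting of a cap and a crossing, in either order, give
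\[
m_1(f)=\delta f+f\delta'.
\]

In particular all the counts are finite, and for admissibility it remains to exclude annuli. The boundary of an immersed annulus between two of the curves would lift to two embedded circles in the corresponding annular cover. These circles would be disjoint, since the annulus has nonnegative multiplicity everywhere. But their lifts to $\widetilde\Sigma$ pass through the same seams, so they meet by Lemma~\ref{lem:cross}.
\end{proof}

\subsection{From type-$D$ structures to 3-manifolds}
What remains is formal.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Theorem~\ref{thm:HRW}, the $\theta_r$ have reduced representatives in the common parametrized torus, with $D_r\simeq\CFDh(M_r)$. Put them in fan position and identify $\hom(\theta_r,\theta_{r'})$ with $\Mor^\cA(D_r,D_{r'})$ by Theorem~\ref{thm:strict}. By Theorem~\ref{thm:LOT} there are inverse homotopy equivalences
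\[
u_r:\CFAh(M_r)\to F(D_r),\qquad v_r:F(D_r)\to\CFAh(M_r),
\]
and homotopies $h_r$ with $\partial h_r=1+v_ru_r$. Omitting subscripts on $u$, $v$ and $h$, define
\[
G_d(f_1,\dots,f_d)=u\,F(f_1)\,h\,F(f_2)\,h\cdots h\,F(f_d)\,v .
\]
The Leibniz rule expresses $\partial G_d(f_1,\dots,f_d)$ as a sum of terms of two kinds. Differentiating $F(f_n)$ gives $G_d(\dots,\partial f_n,\dots)$. Differentiating the $n$th copy of $h$ gives
\[
G_{d-1}(\dots,f_nf_{n+1},\dots)+G_n(f_1,\dots,f_n)\,G_{d-n}(f_{n+1},\dots,f_d).
\]
These are the equations of an $A_\infty$ functor. Its linear term
\[
G_1:\hom(\theta_r,\theta_{r'})\to\Mor_\cA(M_r,M_{r'})
\]
is a homotopy equivalence by Theorem~\ref{thm:LOT}, so $G$ is an $A_\infty$ quasi-isomorphism.

Take the vertical arrows in Theorem~\ref{thm:main} to be homotopy inverses of the maps $G_1$. The squares with one input commute because these are chain maps. Those with two inputs commute up to homotopy because $G_2$ is a homotopy between $G_1(m_2(f,g))$ and $G_1(f)G_1(g)$. In those with three or more inputs, both horizontal arrows are zero.
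\end{proof}

\begin{remark}\label{rem:other}
For any other admissible representatives, such as curves that have been pulled tight, compose $G$ with the change-of-representatives quasi-isomorphism of Section~\ref{sec:fuk}. The result is again an $A_\infty$ quasi-isomorphism. In particular it matches $m_2$ and its iterates with composition up to homotopy, and it matches Massey products.
\end{remark}

\begin{example}
Consider the pair of type-$D$ structures from \cite[\S3.1]{CG}. The first has one generator $x$, with $\delta x=\rho_{23}\otimes x$. The second has generators $y_1,y_2,y_3$, with $\delta y_1=\rho_3\otimes y_2+\rho_1\otimes y_3$ and $\delta y_2=\rho_{23}\otimes y_3$. In fan position the curves cross five times. Proposition~\ref{prop:polygons} gives four bigons:
\begin{align*}
m_1(x,\iota_1,y_2)&=(x,\rho_{23},y_2)+(x,\rho_{23},y_3),\\
m_1(x,\iota_1,y_3)&=(x,\rho_{23},y_3),\\
m_1(x,\rho_2,y_1)&=(x,\rho_{23},y_2).
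\end{align*}
The homology is generated by the sum of the three crossings on the left. This is the morphism $x\mapsto y_2+y_3+\rho_2\otimes y_1$, which Cohen and Guth obtain from the single intersection point of the tightened curves.
\end{example}

\end{document}
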